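\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Id}{\mathrm{Id}}
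\newcommand{\st}{\mathrm{st}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\case}[1]{\smallskip\noindent$\bullet$ #1}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\kil}{B}

\title[Linear stability of standard Einstein manifolds]{The linear stability type of every standard Einstein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret and Tolcachier proved that 112 non-symmetric standard Einstein manifolds $(G/H,g_{\st})$ are linearly stable for Perelman's $\nu$-entropy. Infinitely many cases remained undecided.

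We determine the stability type of every simply connected non-symmetric standard Einstein manifold. The strongly isotropy irreducible ones are stable, apart from nine unstable spaces and the neutrally stable space $\Sp(10)/\SU(6)$. If $G$ is simple and the isotropy representation is reducible, the type is the one seen by $G$-invariant tensors. If $G$ is not simple, the metric is unstable. This gives twelve infinite families of non-symmetric Einstein manifolds of positive scalar curvature that are dynamically stable under the Ricci flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Einstein manifold, not a round sphere, with $\Rc(g)=Eg$ and $E>0$. Two eigenvalues control the second variation of Perelman's $\nu$-entropy at $g$ (see \cite{CHI,CH}). One is the first positive eigenvalue $\lambda_1$ of the Laplace--Beltrami operator. The other is the bottom $\lambda_L$ of the spectrum of the Lichnerowicz Laplacian $\Delta_L$ on TT-tensors, that is, on traceless and divergence-free symmetric $2$-tensors. As in \cite{LT}, the metric is called
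\begin{itemize}
\item \emph{$\nu$-stable} if $\min\{\lambda_1,\lambda_L\}>2E$,
\item \emph{neutrally $\nu$-stable} if $\min\{\lambda_1,\lambda_L\}=2E$,
\item \emph{$\nu$-unstable} if $\min\{\lambda_1,\lambda_L\}<2E$.
\end{itemize}
The same comparison for $\lambda_L$ alone defines the \emph{H.stability} type, which refers to the total scalar curvature functional. For a $G$-invariant metric, the comparison on $G$-invariant TT-tensors defines the \emph{$G$-stability} type of J.~Lauret \cite{La}. The TT-eigentensors with eigenvalue $2E$ are the \emph{infinitesimal Einstein deformations}.

This paper concerns \emph{standard} Einstein manifolds $(G/H,g_{\st})$. Here $G$ is compact and semisimple, and $g_{\st}$ is induced by minus the Killing form. We take $G/H$ simply connected and the action almost effective, so a name such as $\Sp(10)/\SU(6)$ only specifies the pair of Lie algebras. We say \emph{non-symmetric} when the Riemannian manifold is not a symmetric space; this excludes the round spheres $\mathrm G_2/\SU(3)$ and $\Spin(7)/\mathrm G_2$. For $G$ simple, the non-symmetric examples are the strongly isotropy irreducible spaces (see \cite{Wo}) and the spaces of Wang and Ziller \cite{WZ}. We keep the labels of \cite{LT}: Families I--X and Nos.~1--33 for the former, Families XI--XIX and Nos.~34--55 for the latter. For $G$ not simple there is no classification.

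The stability of symmetric spaces is known by \cite{Ko,CH,SW,Sc1}. Among the other standard Einstein manifolds, Semmelmann, Wang and Wang \cite{SWW} showed that the Berger space $\Sp(2)/\SU(2)$ is unstable. E.~Lauret and J.~Lauret \cite{LL} found the $G$-stability type of almost all the Wang--Ziller spaces. The first H.stable example appeared in \cite{SSW}, and Schwahn \cite{Sc2} reached 112 examples with a computer algorithm that treats one space at a time. Lauret and Tolcachier \cite{LT} proved that $\lambda_1>2E$ with few exceptions, and deduced that those examples are $\nu$-stable. Later, Lauret, Rossi Bertone and Tolcachier \cite{LRT} computed $\lambda_1$ for all strongly isotropy irreducible spaces. As far as we know, the type was still undecided for all but finitely many members of each of the Families I--X, XV, XVI and XVIIa, and for several isolated spaces. See \cite{SS} for a survey.

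We settle all cases, beginning with the irreducible ones.

\begin{theorem}\label{thm:irred}
A simply connected non-symmetric strongly isotropy irreducible space is $\nu$-stable, with exactly ten exceptions:
\begin{itemize}
\item The spaces $\Sp(2)/\SU(2)$, $\Sp(7)/\Sp(3)$, and $\Sp(n)/\Sp(1)\SO(n)$ for $3\le n\le 9$ satisfy $\lambda_L<2E$.
\item The space $\Sp(10)/\SU(6)$ is neutrally $\nu$-stable. Its infinitesimal Einstein deformations form an irreducible $\Sp(10)$-module of dimension $189$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:red}
Let $(G/H,g_{\st})$ be a simply connected non-symmetric standard Einstein manifold with $G$ simple and reducible isotropy representation.
\begin{itemize}
\item It is $\nu$-stable if it is $\SO(4n^2)/\Sp(n)\Sp(n)$ with $n\ge2$, $\SO(n^2)/\SO(n)\SO(n)$ with $n\ge3$, or one of the sixteen spaces Nos.~37, 40--42, 44--55.
\item It is neutrally $\nu$-stable if it is $\SO(2n)/T^n$ with $n\ge4$, or $\mathrm E_6/\SU(2)\SO(6)$. All its infinitesimal Einstein deformations are then $G$-invariant.
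\item In every other case it is $G$-unstable.
\end{itemize}
\end{theorem}

The last item is the result of \cite{LL}. For $G$ not simple, Guti\'errez and J.~Lauret \cite{GL} proved that most of the known examples are $G$-unstable. The next theorem needs no list of examples.

\begin{theorem}\label{thm:nonsimple}
Let $(G/H,g_{\st})$ be a standard Einstein manifold with $G$ not simple. Unless $(\fg,\fh)$ is a symmetric pair $(\fk\oplus\fk,\Delta\fk)$ with $\fk$ simple, the metric is $G$-unstable and $\lambda_L\le 2E-\frac12$.
\end{theorem}

In particular, the $\nu$-stability type and the H.stability type agree for all non-symmetric standard Einstein manifolds. Kr\"oncke \cite[\S1]{Kr} proved that a $\nu$-stable metric is dynamically stable modulo diffeomorphisms under the normalized Ricci flow, and that a $\nu$-unstable one is dynamically unstable. This gives the following consequence.

\begin{corollary}
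The $\nu$-stable spaces in Theorems~\ref{thm:irred} and \ref{thm:red}, which include twelve infinite families, are dynamically stable. Any other simply connected non-symmetric standard Einstein manifold is dynamically unstable, except possibly for the neutrally $\nu$-stable spaces listed there.
\end{corollary}

We do not study the nonlinear behaviour of the neutral cases.

The idea of writing $\Delta_L$ through Casimir operators is taken from \cite{SSW,Sc2}, and the Casimir operator of $\Sym^2\fg$ was applied to invariant tensors in \cite{La,LL}. In the formula we use (Proposition~\ref{prop:formula}), $2(\Delta_L+2E)-1$ is a sum of three non-negative operators. One of them is the scalar Laplacian acting on $\Sym^2\fg$-valued functions, so lower bounds for $\lambda_1$ give lower bounds for $\lambda_L$. Its kernel leaves essentially one delicate representation of $G$, which we study with an explicit tensor. All computations can be checked by hand.

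\subsection*{Organization of the paper}
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:spectral} contains the formula for $\Delta_L$ and the stability criteria. Theorems~\ref{thm:irred}, \ref{thm:red} and \ref{thm:nonsimple} are proved in Sections~\ref{sec:irred}, \ref{sec:red} and \ref{sec:nonsimple}.

\section{Lie theoretical notations and conventions}\label{sec:notation}

\begin{notation}[Standard manifold]
We take $G$ simply connected and $H$ connected, and give $\fg$ the inner product $-\kil_\fg$. Let $\fg=\fh\oplus\fp$ be the orthogonal decomposition, with projections $\Pi$ onto $\fh$ and $P$ onto $\fp$, and with orthonormal bases $\{Z_a\}$ of $\fh$ and $\{X_i\}$ of $\fp$. We put
\[
m=\dim\fp,\qquad \kappa=\frac{\dim\fh}{\dim\fg},\qquad A_i=P\ad(X_i)P.
\]
\end{notation}

\begin{notation}[Casimir operators]
On any representation, $C_\fh=-\sum Z_a^2$ and $C_\fg=C_\fh-\sum X_i^2$. On an irreducible $G$-module $V$, $C_\fg$ is a scalar $\lambda^V$, and $\lambda^\fg=1$. We call $V$ \emph{spherical} if $V^H\ne0$. The number $\lambda_1$ is the least $\lambda^V$ among non-trivial spherical modules.

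The standard metric is Einstein if and only if $C_\fh|_\fp=c\,\Id$ for some $c$. Then $2E=\frac12+c$, and $c<\frac12$ in the non-symmetric case (see \cite{WZ} or \cite[\S7.G]{Be}). For $Y\in\fp$ one has
\begin{equation}\label{eq:basic}
\sum_i|\Pi[X_i,Y]|^2=c|Y|^2,\qquad \sum_i|A_iY|^2=(1-2c)|Y|^2.
\end{equation}
The operator $B=C_\fh|_\fh$ satisfies $0\le B\le\Id$. On a simple ideal $\fh_j$ it is the scalar $b_j$ given by $\kil_{\fh_j}=b_j\kil_\fg|_{\fh_j}$; we write $b$ if all the $b_j$ agree. Moreover,
\begin{equation}\label{eq:cb}
cm=\tr(\Id_\fh-B).
\end{equation}
If $\fh\ne0$, then $c>0$ and hence $\fp^H=0$.
\end{notation}

\begin{notation}[Symmetric endomorphisms]
Let $\cS(\fg)$ be the space of symmetric endomorphisms of $\fg$, with $\inner ST=\tr ST$. It contains $\cS(\fh)$, $\cS(\fp)$ and the traceless part $\cS_0(\fp)$. We write $S_\fp=PSP$ and $S_\fh=\Pi S\Pi$. On $\cS(\fg)$ we have $C_\fg=2-2\Omega$, where $\Omega S=-\sum\ad(Y)S\ad(Y)$ and $Y$ runs over an orthonormal basis of $\fg$. For $T\in\cS(\fh)$,
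\begin{equation}\label{eq:R}
\Omega T=-\sum_{a,a'}\inner{TZ_a}{Z_{a'}}\ad(Z_a)\ad(Z_{a'})=\Omega_\fh T+RT,
\end{equation}
where
\[
\Omega_\fh T=\tfrac12(BT+TB-C_\fh T)\in\cS(\fh),\qquad RT=-\sum_i\ad(X_i)T\ad(X_i)\in\cS(\fp).
\]
\end{notation}

\begin{notation}[Decomposition of $\cS(\fg)$]\label{not:sym}
For the simple algebras in Table~\ref{tab:sym},
\[
\cS(\fg)=\R\,\Id\oplus V_*\oplus V'\oplus V''.
\]
The summands are absolutely irreducible and pairwise inequivalent, except that $V'$ splits in two for $\so(8)$, and $V'=0$ for exceptional $\fg$. We denote by $\omega,\omega',\omega''$ the eigenvalues $1-\lambda/2$ of $\Omega$ on $V_*,V',V''$.

For classical $\fg$, $U=\C^N$ is the defining module. The elements of $V_*$ are the maps $S^v\colon X\mapsto\{v,X\}=vX+Xv$, with the trace removed for $\su(N)$. Here $v$ is a traceless real, complex or quaternionic Hermitian matrix. We put $\theta=4\lambda^U(1-1/\dim\fg)-1$.
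\end{notation}

\begin{table}[ht]
\caption{Casimir eigenvalues. Exceptional modules are denoted by their dimensions, and $h^\vee$ is the dual Coxeter number.}\label{tab:sym}
\renewcommand{\arraystretch}{1.35}\small
$\begin{array}{ccccccc}
\hline
\fg&\lambda^U&\theta&V_*&\lambda^{V_*}&\lambda^{V'}&\lambda^{V''}\\\hline
\so(N),\ N\ge8&\frac{N-1}{2(N-2)}&1+\frac2N&\Sym^2_0U&\frac N{N-2}&2-\frac4{N-2}&2+\frac2{N-2}\\
\su(N),\ N\ge6&\frac{N^2-1}{2N^2}&1-\frac4{N^2}&\fg&1&2-\frac2N&2+\frac2N\\
\spp(n),\ N=2n\ge4&\frac{2n+1}{4(n+1)}&1-\frac1n&\ext^2_0U&\frac n{n+1}&2-\frac1{n+1}&2+\frac2{n+1}\\\hline
\end{array}$

\medskip
$\begin{array}{ccccll}
\hline
\fg&h^\vee&V_*&\lambda^{V_*}&\text{other small modules }(\lambda)&\text{all further non-trivial modules}\\\hline
\fg_2&4&27&\frac76&7\,(\frac12),\ \fg,\ 64\,(\frac74),\ 77\,(2)&\lambda\ge\frac52\\
\ff_4&9&324&\frac{13}9&26\,(\frac23),\ \fg,\ 273\,(\frac43)&\lambda\ge\frac{16}9\\
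\fe_6&12&650&\frac32&27,27^*\,(\frac{13}{18}),\ \fg&\lambda\ge2\quad[\lambda\ge\frac{25}{18}]\\
\fe_7&18&1539&\frac{14}9&56\,(\frac{19}{24}),\ \fg&\lambda\ge\frac53\quad[\lambda\ge\frac{35}{24}]\\
\fe_8&30&3875&\frac85&\fg&\lambda\ge2\\\hline
\end{array}$

\smallskip
For exceptional $\fg$, $\lambda^{V''}=2+2/h^\vee$. Bounds in brackets are for non-trivial central character.
\end{table}

Table~\ref{tab:sym}, and the similar lists of small modules used below, follow from Freudenthal's formula and the fact that $\lambda^V$ increases with the highest weight in the dominance order. The branching rules we use are classical; see for instance \cite{Sl}. We rely on the following part of the main theorems of \cite{LT}.

\begin{theorem}[Lauret--Tolcachier]\label{thm:LT}
The spaces in Theorem~\ref{thm:irred} and in the first two items of Theorem~\ref{thm:red} satisfy $\lambda_1\ge1>2E$.
\end{theorem}

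\section{Spectral estimates for the Lichnerowicz Laplacian}\label{sec:spectral}

\subsection{A formula in terms of Casimir operators}
We first remove the divergence condition, by a standard argument (cf.\ \cite[\S2]{SS}).

\begin{lemma}\label{lem:TT}
If $\lambda_1>2E$, every traceless eigentensor $h$ of $\Delta_L$ with eigenvalue at most $2E$ is a TT-tensor.
\end{lemma}

\begin{proof}
On an Einstein manifold the divergence intertwines $\Delta_L$ with the Hodge Laplacian. The function $\dv\dv h$ has mean zero and eigenvalue less than $\lambda_1$, so it vanishes. Thus $\dv h$ is a coclosed $1$-form with eigenvalue at most $2E$, and it is a Killing form by the Bochner--Yano formula. Killing forms are orthogonal to divergences of symmetric tensors, so $\dv h=0$.
\end{proof}

Symmetric $2$-tensors are $H$-equivariant maps $G\to\cS(\fp)$. By the Peter--Weyl theorem, the $V$-isotypic ones are spanned by the maps $x\mapsto F(x^{-1}v)$, with $v\in V$ and $F\in\Hom_H(V,\cS(\fp)_\C)$. Let $\cQ=\cQ_V$ be the self-adjoint operator induced by $2(\Delta_L-2E)$ on these $F$, and put $Q(F)=\inner{\cQ F}F$, using the Hilbert--Schmidt product. The operator $\cQ$ preserves
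\[
\cF_V=\Hom_H(V,\cS_0(\fp)_\C),
\]
and $\cQ_V>0$ will mean that $Q$ is positive definite on $\cF_V$. By Lemma~\ref{lem:TT} and Theorem~\ref{thm:LT}, our task for $G$ simple is to find the sign of $Q$ on each $\cF_V$. Note that $\cF_V=0$ unless $Z(G)\cap H$ acts trivially on $V$.

We view $F$ as an $H$-fixed vector of the $G$-module $\Hom(V,\cS(\fg)_\C)$, in which
\[
(X\cdot F)(v)=[\ad X,F(v)]-F(Xv).
\]
Let $D$ be the Casimir operator of this module. We write $C_\fh F$ for $C_\fh\circ F=F\circ C_\fh$.

\begin{proposition}\label{prop:formula}
For every $F\in\Hom_H(V,\cS(\fp)_\C)$,
\begin{align}
Q(F)&=(\lambda^V-1-2c)|F|^2+\inner{C_\fh F}F+\sum_i|(X_i\cdot F)_\fp|^2\label{eq:Q1}\\
&=(\lambda^V-1-4c)|F|^2+\inner{C_\fh F}F+\inner{DF}F.\label{eq:Q2}
\end{align}
\end{proposition}

\begin{proof}
The Levi-Civita connection is $\nabla_{X_i}h=X_ih+\frac12[A_i,h]$, and the sectional curvature of an orthonormal pair is $K(X,Y)=|\Pi[X,Y]|^2+\frac14|P[X,Y]|^2$ (see \cite[Ch.~7]{Be}). At a point, choose an eigenbasis of $h$ with eigenvalues $h_j$. The curvature term in $\inner{\Delta_Lh}h$ is then
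\[
\sum_{j,k}K_{jk}(h_j-h_k)^2=\inner{C_\fh h}h+\tfrac14\sum_i|[A_i,h]|^2.
\]
Put $\alpha_i=-F\circ X_i$ and $\beta_i=[A_i,F]$, so that $\alpha_i+\beta_i=(X_i\cdot F)_\fp$. By Schur orthogonality,
\begin{equation}\label{eq:DeltaL}
\inner{\Delta_LF}F=\sum_i\left(|\alpha_i+\tfrac12\beta_i|^2+\tfrac14|\beta_i|^2\right)+\inner{C_\fh F}F.
\end{equation}
The $i$-th summand equals $\frac12|\alpha_i|^2+\frac12|\alpha_i+\beta_i|^2$, and $\sum|\alpha_i|^2=\lambda^V|F|^2-\inner{C_\fh F}F$. Since $4E=1+2c$, this proves \eqref{eq:Q1}.

As $F$ is $H$-fixed, $\inner{DF}F=\sum|X_i\cdot F|^2$. The other non-zero blocks of $X_i\cdot F$ are $\Pi\ad(X_i)F$ and its transpose. By \eqref{eq:basic} they contribute $2c|F|^2$, which gives \eqref{eq:Q2}.
\end{proof}

\begin{remark}
Formula \eqref{eq:Q2} is modelled on the one in \cite[\S3]{Sc2}, but the two differ: in the arXiv version of \cite{Sc2} the first order term is converted into Casimir operators with the opposite sign. As a test, for $H=\{e\}$ formula \eqref{eq:Q2} says that $\Delta_L$ is the mean of the Casimir operators of left and right translations, as it must be on the symmetric space $(G\times G)/G$. We therefore use no result of \cite{Sc2}. Our theorems confirm all the stability statements quoted from it in \cite{LT}.
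\end{remark}

\subsection{Lower bounds}
Let $G$ be simple, $c>0$, and let $V$ be a non-trivial irreducible module. We choose
\begin{itemize}
\item a lower bound $y\ge0$ for $C_\fh$ on $\cF_V$;
\item a lower bound $\mu>0$ for $\lambda^W$, where $W$ runs over the non-trivial spherical constituents of $V^*\otimes\cS(\fg)$.
\end{itemize}
These $W$ have the same central character as $V^*$, and $\mu=\lambda_1$ is always allowed. We put
\[
\delta=\lambda^V+\mu+y-1-4c.
\]
For $V=V_*$, let $\iota$ be the inclusion of $V_*$ in $\cS(\fg)$, scaled so that $|\iota|=1$, and let $f=\iota_\fp$.

\begin{proposition}\label{prop:criteria}
Each of the following conditions implies $\cQ_V>0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\lambda^V\ge1+2c$, or $\lambda^V+y>1+2c$.
\item $V$ does not occur in $\cS(\fg)$, and $\delta>0$.
\item $V=V_*$ and $\mu|f|^2<\delta$.
\item $V=V_*$, $\delta>0$, and there is an $H$-submodule $V_0$ of dimension at most $w\dim V$ such that $C_\fh\ge y_1\ge y$ on the elements of $\cF_V$ vanishing on $V_0$, and
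\[
\mu\left(\frac{|f|^2}{\delta_1}+w\Big(\frac1\delta-\frac1{\delta_1}\Big)\right)<1,\qquad\text{where }\delta_1=\delta+y_1-y.
\]
\item $V=V_*$, $V^H=0$, $\delta>0$, and $|\cQ f|^2<\delta\,Q(f)$.
\end{enumerate}
Moreover, for $V=V_*$, at most one eigenvalue of $\cQ$ on $\cF_V$, counted with multiplicity, is less than $\delta$.
\end{proposition}

\begin{proof}
In (a), by \eqref{eq:Q1} we only need to exclude that $C_\fh F=0$ and all $(X_i\cdot F)_\fp=0$ for some $F\ne0$. In that situation $F$ vanishes on $(V^H)^\perp$. For $v\in V^H$ we have $X_iv\perp V^H$, because $\fp^H=0$. Hence $\lambda^VF(v)=-\sum F(X_i^2v)=-\sum[A_i,F(X_iv)]=0$, and $F=0$.

The isotypic components of the $H$-fixed vector $F$ are $H$-fixed, so they lie in spherical modules. In (b) there is no trivial component. Thus $\inner{DF}F\ge\mu|F|^2$, and \eqref{eq:Q2} applies.

For $V=V_*$ the $G$-fixed vectors are the multiples of $\iota$, and $\inner F\iota=\inner Ff$. Therefore
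\[
Q(F)\ge(\delta-y)|F|^2+\inner{C_\fh F}F-\mu|\inner Ff|^2.
\]
This gives (c) and the last assertion. For (d), split $F=F_0+F_1$ and $f=f_0+f_1$ along $V_0\oplus V_0^\perp$. Then $|f_0|^2\le w$, and by Cauchy--Schwarz
\[
|\inner Ff|^2\le\big(\delta|F_0|^2+\delta_1|F_1|^2\big)\big(|f_0|^2/\delta+|f_1|^2/\delta_1\big).
\]
Item (e) is Temple's argument \cite{Te}. We have $f\in\cF_V$ because $V^H=0$, and $\inner{\cQ(\cQ-\delta)f}f<0$. So $\cQ$ has an eigenvalue in $(0,\delta)$, and it must be the smallest one.
\end{proof}

We refer to these conditions as (a)--(e). Note that $V''$ always satisfies (a).

\subsection{Test tensors}
In the next lemma $G$ need not be simple.

\begin{lemma}\label{lem:test}
Let $V\subset\cS(\fg)$ be an irreducible submodule, possibly trivial, and let $F(S)=S_\fp$. For $S\in V$,
\[
(\cQ F)(S)=(\lambda^V-1+C_\fh)S_\fp-2RS_\fh,\qquad
\inner{RS_\fh}{S_\fp}=\inner{(1-\tfrac12\lambda^V-\Omega_\fh)S_\fh}{S_\fh}.
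\]
\end{lemma}

\begin{proof}
Put $P_i=[\ad X_i,P]$ and $K=-\sum[\ad X_i,P_i]$. The inclusion of $V$ is $G$-fixed, so $(X_i\cdot F)(S)=P_iSP+PSP_i$ and
\[
(DF)(S)=KSP+PSK-2\sum P_iSP_i.
\]
We have $P\sum\ad(X_i)^2=-(1-c)P$ and $P\sum\ad(X_i)\Pi\ad(X_i)=-cP$, whence $PK=KP=2cP$. Also $P_iP=\Pi\ad(X_i)P$ and $PP_i=-P\ad(X_i)\Pi$. Thus $(DF)(S)_\fp=4cS_\fp-2RS_\fh$, and the first formula follows by polarizing \eqref{eq:Q2}. The second one is $\inner{\Omega S_\fh}S=\inner{S_\fh}{\Omega S}$ combined with \eqref{eq:R}.
\end{proof}

\begin{lemma}\label{lem:norms}
Let $G$ be simple. Then $|\iota_\fh|^2=|f|^2-1+2\kappa$, and the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\fg$ is exceptional,
\[
\Big(\omega+\frac1{h^\vee}\Big)\dim V_*\,|f|^2=\frac{m(m+1)}{2h^\vee}-\frac{m(1-c)}2-\Big(1+\frac1{h^\vee}\Big)\frac m{\dim\fg}.
\]
\item If $\fg$ is classical and $U$ is $H$-irreducible, then $C_\fh|_U=u:=\kappa\lambda^U$ and
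\[
|f|^2=(1-\kappa)\Big(1-\frac{4u-c}\theta\Big).
\]
\item In the setting of (ii), let $S=S^v$ be a unit vector with $C_\fh S=yS$. Then we have $|S_\fp|^2=1-2|\Pi S|^2+|S_\fh|^2$. For $\so(N)$ and $\spp(n)$, $|\Pi S|^2=4u-y$. For $\su(N)$, $|\Pi S|^2$ equals $(4u-y)/\theta$ if $\mathrm iv\in\fp$, and $(4u-y-2/N^2)/\theta$ if $\mathrm iv\in\fh$.
\item If moreover $S$ lies in an irreducible $H$-submodule of multiplicity one in $V_*$, $\Omega_\fh S_\fh=tS_\fh$, and $e=|S_\fh|^2$, then
\[
|RS_\fh|^2=e\big[(\omega-\omega')(\omega-\omega'')e-(t-\omega')(t-\omega'')\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of $S^2$ over an orthonormal basis of $V_*$ is $G$-invariant, hence scalar. So $|\Pi\iota|^2=\kappa$, which gives the first claim.

(i) Let $\mathsf P$ be the projection $S\mapsto S_\fp$. Then $\tr\mathsf P=m(m+1)/2$ and
\[
\tr(\Omega\mathsf P)=-\tfrac12\sum_{i,j}|[X_i,X_j]|^2=-\tfrac12m(1-c).
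\]
Now compute $\tr((\Omega+1/h^\vee)\mathsf P)$ from Notation~\ref{not:sym}, where $\omega''=-1/h^\vee$.

(ii) The number $\inner{S^vX}Y$ is a fixed multiple of $\tr(v\{X,Y\})$. So $|f|^2$ is the quotient of $\sum\|\{X_i,X_j\}_0\|^2$ by the same sum over a basis of $\fg$; here $\|\cdot\|$ is the trace norm on $U$, and the subscript denotes the traceless part. On $U$, $-\sum X_i^2=u':=\lambda^U-u$. By the parallelogram law and \eqref{eq:basic},
\[
\sum\|\{X_i,X_j\}\|^2=4Nu'^2-(1-c)Nu'.
\]
The trace parts contribute $4Nu'\lambda^U/\dim\fg$, which leaves $Nu'(\theta-4u+c)$. The sum over $\fg$ is the case $u=c=0$.

(iii) Measure matrices with the multiple of the trace norm that extends $-\kil_\fg$. The parallelogram law gives $\sum_a|\{v,Z_a\}|^2=(4u-y)|v|^2$. For $\su(N)$, removing traces subtracts $2|\Pi(\mathrm iv)|^2/N^2$. Taking $\fh=\fg$ shows that $|S^v|^2=|v|^2$ for $\so(N)$ and $\spp(n)$, and $|S^v|^2=\theta|v|^2$ for $\su(N)$.

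(iv) As $V_*^H=0$, $S_\fh$ is traceless. By Schur's lemma its $V_*$-component is $eS$. Hence
\[
\inner{(\Omega-\omega')(\Omega-\omega'')S_\fh}{S_\fh}=(\omega-\omega')(\omega-\omega'')e^2.
\]
Now use $\inner{\Omega S_\fh}{S_\fh}=te$ and $|\Omega S_\fh|^2=t^2e+|RS_\fh|^2$.
\end{proof}

The last lemma of this section will be needed for two $3$-symmetric spaces.

\begin{lemma}\label{lem:3sym}
Suppose that $c=\frac13$ and that $\fh$ is the fixed algebra of an automorphism of order $3$, which induces the complex structure $J$ on $\fp$. If $F(v)=J\ad(\varphi v)|_\fp$ with $\varphi\in\Hom_H(V,\fh_\C)$, then $Q(F)=(2\lambda^V-\frac23)|F|^2$.
\end{lemma}

\begin{proof}
The $A_i$ anticommute with $J$. So in \eqref{eq:DeltaL} the values of $\alpha_i$ commute with $J$, those of $\beta_i$ anticommute with $J$, and $\alpha_i\perp\beta_i$. Let $T=\ad Z|_\fp$ with $Z\in\fh$. Then $[T,A_i]=P\ad([Z,X_i])P$. By \eqref{eq:basic}, each of $\sum|A_iT|^2$, $\sum|TA_i|^2$ and $\sum|[T,A_i]|^2$ equals $\frac13|T|^2$. Therefore $\sum|[A_i,JT]|^2=\sum|A_iT+TA_i|^2=|T|^2$, and $\inner{\Delta_LF}F=(\lambda^V+\frac12)|F|^2$. Finally, $2E=\frac56$.
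\end{proof}

\section{Strongly isotropy irreducible spaces}\label{sec:irred}

In this section we prove Theorem~\ref{thm:irred}. Since $\fp$ is irreducible, $\cS_0(\fp)^H=0$. Thus the trivial module does not contribute, and we can always take $y>0$. Also, $\fh$ is semisimple, so $\fg$ is not spherical. In the classical cases $U$ is $H$-irreducible, so $V_*$ is not spherical either.

\subsection{Symplectic cases}
Let $\fg=\spp(n)$. In all cases $-\Id\in H$, so only modules with trivial central character contribute. We shall claim stability or neutral stability only for $n\ge10$, and then $c<\frac14$. Apart from $\fg$ and $V_*$, the non-trivial modules in question satisfy $\lambda\ge\lambda^{\bigwedge^4_0U}=\frac{2(n-1)}{n+1}\ge\frac{18}{11}$. So they satisfy (a), we may take $\mu=\frac{2(n-1)}{n+1}$, and $V=\fg$ satisfies (b). It remains to study $V_*$.

\case{Family IV:} $\fh=\spp(1)\oplus\so(n)$, $U=\C^2\otimes\C^n$, $n\ge3$.

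In this case we express Casimir eigenvalues, and squared norms of blocks of unit vectors, as multiples of $\frac1{4n(n+1)}$. In this unit,
\begin{gather*}
b_1=8,\qquad b_2=n^2-2n,\qquad c=n^2+8,\qquad 4u=2n^2-2n+12,\\
\lambda^{V_*}-1=-4n,\qquad \omega=2n(n+2).
\end{gather*}
We have $V_*=V_0\oplus V_1$ with $V_0=\Sym^2_0\R^n$ and $V_1=\spp(1)\otimes\so(n)$. For a unit vector $S=S^v$ in $V_j$, with $C_\fh S=y_jS$ and $\Omega_\fh S_\fh=t_jS_\fh$, the data are:
\[
\begin{array}{ccccccc}
j&\dim V_j&y_j&|\Pi S|^2&|S_\fh|^2&|S_\fp|^2&t_j\\\hline
0&\frac12(n-1)(n+2)&n^2&n^2-2n+12&n^2-2n&3(n+4)(n-2)&\frac12n^2-2n\\[2pt]
1&\frac32n(n-1)&n^2-2n+8&n^2+4&8&2n(n+2)&0
\end{array}
\]
Only $|S_\fh|^2$ needs an explanation. The ideals $\spp(1)$ and $\so(n)$ have Casimir eigenvalues $3$ and $\frac12n(n-1)$ on $U$, and we apply the parallelogram law of Lemma~\ref{lem:norms}(iii) to each ideal. If $v\in V_0$, then $S$ preserves $\so(n)$ and sends $\spp(1)$ into $\fp$. So $|S_\fh|^2=2n(n-1)-y_0$. If $v\in V_1$, then $S$ sends $\spp(1)$ into $\so(n)$, and $\so(n)$ into $\spp(1)\oplus\fp$. So $|S_\fh|^2=2(12-b_1)$.

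Write $f=f_0+f_1$ accordingly. Then $|f_0|^2:|f_1|^2=(n^2+2n-8):2n^2$. Lemma~\ref{lem:test} gives $\inner{\cQ f}{f_j}=r_j|f_j|^2$, where
\[
r_j=-4n+y_j-2(\omega-t_j)\frac{|S_\fh|^2}{|S_\fp|^2},\qquad\text{that is,}\qquad r_0=-4n,\quad r_1=n^2-6n-8.
\]
Thus $Q(f)$ is a positive multiple of $n^3-8n^2-12n+16$. This is negative for $3\le n\le9$, so $\lambda_L<2E$ for these $n$.

Let $n\ge10$. We have $\fp=\spp(1)\otimes V_0$. The module $V_0$ occurs once in $\Sym^2V_0$, and $\so(n)$ occurs once in $\ext^2V_0$. So $f_0,f_1$ span $\cF_{V_*}$, and $\cQ f=r_0f_0+r_1f_1$. With $y=y_1$ we get $\delta=5n^2-14n-24$, and (e) reads
\[
4n(n^2+2n-8)(\delta+4n)<2n^2r_1(\delta-r_1).
\]
Here $0<\delta+4n<\frac54(\delta-r_1)$. So it is enough to have $5(n^2+2n-8)\le2nr_1$, that is, $2n^3-17n^2-26n+40\ge0$. This holds for $n\ge10$.

\case{Isolated cases Nos.~5--9:} $\fh=\su(2),\spp(3),\su(6),\so(12),\fe_7$, with $n=2,7,10,16,28$.

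Write $n=3a+4$, so that $a=-\frac23,1,2,4,8$, and put $L=(a+4)(3a+5)$. In the five cases $\kappa=\frac1{a+4}$ and $c=\frac{3a+6}L$, so $b=\frac{2a+2}L$ by \eqref{eq:cb}. The module $V_*$ is $H$-irreducible (see \cite[\S4.1]{LT}). Hence $C_\fh$ acts on it as $y=\kappa\lambda^{V_*}=\frac{3a+4}L$, and $t=b-\frac y2=\frac a{2L}$. Further,
\[
\lambda^{V_*}-1=-\frac{a+4}L,\qquad \omega=\frac{(a+4)(3a+6)}{2L},\qquad \omega'=\frac{a+4}{2L},\qquad \omega''=-\frac{a+4}L.
\]
For a unit vector $S\in V_*$, Lemmas~\ref{lem:test} and \ref{lem:norms} give
\begin{gather*}
|S_\fp|^2=\frac{(a+2)(a+3)(3a+8)}{(a+4)L},\qquad |S_\fh|^2=\frac{4(a+2)}{(a+4)L},\\
\inner{RS_\fh}{S_\fp}=\frac2L|S_\fp|^2,\qquad |RS_\fh|^2=\frac4{L^2}|S_\fp|^2.
\end{gather*}
This is equality in Cauchy--Schwarz, so $RS_\fh=\frac2LS_\fp$ and
\[
\cQ f=\frac{2(a-2)}L\,f.
\]
For Nos.~5 and 6 we obtain TT-eigentensors with eigenvalues $\frac{19}{30}<\frac9{10}=2E$ and $\frac7{10}<\frac{29}{40}=2E$. The first ones are the destabilizing tensors of \cite{SWW}. For Nos.~7, 8 and 9 the eigenvalue of $\cQ$ is $0$, $\frac1{34}$ and $\frac1{29}$, while $\delta\ge\frac9{11}$. By Proposition~\ref{prop:criteria}, it is the smallest eigenvalue on $\cF_{V_*}$ and it is simple. So Nos.~8 and 9 are $\nu$-stable. For No.~7 the kernel of $\Delta_L-2E$ on TT-tensors is a copy of $V_*$, which has dimension $189$.

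\subsection{Special unitary cases}
Let $\fg=\su(N)$, and let $d$ be the order of $Z(G)\cap H$. The cases are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccccc}
&\fh&U&b_j&c&d\\\hline
\text{I}&\su(n),\ n\ge5&\ext^2\C^n&\frac2{(n-1)(n-2)}&\frac4{n(n-2)}&n/\gcd(n,2)\\
\text{II}&\su(n),\ n\ge3&\Sym^2\C^n&\frac2{(n+1)(n+2)}&\frac4{n(n+2)}&n/\gcd(n,2)\\
\text{III}&\su(p)\oplus\su(q)&\C^p\otimes\C^q&\frac1{q^2},\ \frac1{p^2}&\frac1{p^2}+\frac1{q^2}&\operatorname{lcm}(p,q)\\
\text{No.~1}&\so(10)&\C^{16}&\frac18&\frac3{16}&4\\
\text{No.~2}&\fe_6&\C^{27}&\frac2{27}&\frac19&3
\end{array}
\]
In Family III, $2\le p\le q$ and $q\ge3$.

Suppose first that $V$ has the central character of $\ext^jU$, with $0<j<N$ and $d\mid j$. Both $\lambda^V$ and $\mu$ can be bounded below by $\frac{j(N-j)(N+1)}{2N^2}$. If $N\ge9$ and $d\ge3$, then $\lambda^V+\mu\ge\frac{20}9>1+4c$, and (b) holds. It also holds in the three cases left:
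\begin{itemize}
\item III with $(p,q)=(2,4)$, where $\lambda^V+\mu\ge\frac94=1+4c$ and $y>0$.
\item II with $n=4$, where $\lambda^V\ge\frac{22}{25}>4c$ and $\mu=1$.
\item II with $n=3$, where $\lambda^V\ge\frac78$. The module $\ext^3U$ is not spherical by Theorem~\ref{thm:LT}, and the next one has $\lambda=\frac{11}8$. So $\lambda^V+\mu\ge\frac94>1+4c$.
\end{itemize}

The non-trivial modules with trivial central character are $\fg$, $V'\subset\End(\ext^2U)$, $V''$, a constituent of $\Hom(\ext^2U,\Sym^2U)$ and its dual (both with $\lambda=2$), and modules with $\lambda\ge3-\frac6N\ge2$. All but $\fg$ satisfy (a). For $V'$ in Family III with $(p,q)=(2,3)$, this uses $y=\min b_j=\frac19$.

It remains to treat $V_*=\fg$, where $\omega=\frac12$ and $\omega'=-\omega''=\frac1N$. We can always take $\mu=2-\frac2N$. Outside Family III, $\ext^2U$ is $H$-irreducible, so $V'$ is not spherical and we can take $\mu=2$.

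\case{Families I ($n\ge6$) and II ($n\ge4$), and Nos.~1 and 2.}

Here $b<c$. We apply (d) with $V_0=\fh$, $w=\kappa$, $y=b$, $y_1=c$ and $\mu=2$. The condition becomes
\[
2(1-|f|^2)-3c>\frac{2\kappa(c-b)}{2+b-4c}.
\]
By \eqref{eq:cb}, $c=\kappa(1+c-b)$, so $\frac23c\le\kappa\le c$. It follows that $(4u-c)/\theta\ge2\kappa-c$, and Lemma~\ref{lem:norms}(ii) gives $1-|f|^2\ge\kappa(2-2\kappa+b)$. After division by $\kappa$, it is enough to have
\[
1-7c+5b>\frac{2(c-b)}{2+b-4c}.
\]
For No.~1 this is $\frac5{16}>\frac1{11}$. In the other cases $c\le\frac16$ and $b\ge\frac25c$, so the left side is at least $\frac16$ and the right side is at most $\frac17$.

\case{Family I, $n=5$.}

The $H$-module $\ext^2U=45$ does not occur in $\Sym^2U=50\oplus5^*$, so we can take $\mu=\frac{11}5$. With $y=\frac16$ and $|f|^2=\frac{175}{297}$, condition (c) is $\frac{35}{27}<\frac{13}{10}$.

\case{Family II, $n=3$.}

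Here $\kappa=\frac8{35}$, $\theta=\frac89$, $|f|^2=\frac{108}{175}$ and $|\iota_\fh|^2=\frac{13}{175}$. For $X\in\su(3)$, the traces of $X^2$ and $X^3$ on $U$ are $5$ and $7$ times those on $\C^3$. So the $\fh$-component of an anticommutator on $U$ is $\frac75$ times the traceless anticommutator on $\C^3$. For a unit vector $S$ in $\fh\subset V_*$, this gives $|S_\fh|^2=(\frac75)^2\cdot\frac59\,b/\theta=\frac{49}{400}$, where $\frac59$ is the constant $\theta$ of $\su(3)$. The value on $\fp\subset V_*$ then follows from $|\iota_\fh|^2$. Lemmas~\ref{lem:test} and \ref{lem:norms} give:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccccccc}
&\dim&y&t&|S_\fh|^2&|S_\fp|^2&|RS_\fh|^2/|S_\fh|^2&\inner{yS_\fp-2RS_\fh}{S_\fp}&|yS_\fp-2RS_\fh|^2\\\hline
\fh&8&\frac1{10}&\frac1{20}&\frac{49}{400}&\frac{189}{400}&\frac{21}{400}&-\frac{63}{1000}&\frac{21}{2500}\\
\fp&27&\frac4{15}&-\frac1{30}&\frac3{50}&\frac{33}{50}&\frac1{25}&\frac{14}{125}&\frac{14}{625}
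\end{array}
\]
Hence $Q(f)=\frac9{125}$ and $|\cQ f|^2=\frac4{15}Q(f)$. Since $\delta\ge\frac35$, (e) holds.

\case{Family III.}

We have $V_*=\su(p)\oplus\su(q)\oplus\fp$ with $\fp=\su(p)\otimes\su(q)$. Let $S\in\su(q)\subset V_*$. Then $S_\fh\in\cS(\su(q))$ and $S_\fp=\Id\otimes S_\fh$. By \eqref{eq:R}, $RS_\fh=\Id\otimes\Omega_\fh S_\fh=\frac12b_2S_\fp$, while $C_\fh S=b_2S$. So $\cQ f$ vanishes on $\su(q)$, and likewise on $\su(p)$.

On $\fp\subset V_*$ we have $y=c$ and $t=0$. By Schur's lemma it suffices to take $v$ proportional to $XZ$, for unit vectors $X\in\su(p)$ and $Z\in\su(q)$. Then $S_\fh$ is a multiple of $X\otimes Z+Z\otimes X$, and $|\{X,Z\}|^2=2/N^2$. For $|S|=1$ we obtain
\[
|S_\fh|^2=\frac4{N^2-4},\qquad |S_\fp|^2=\frac\xi{N^2-4},\qquad |RS_\fh|^2=\frac2{N^2}|S_\fh|^2,
\]
where $\xi=(p^2-2)(q^2-2)+4$. So $Q(f)$ is a positive multiple of $c\xi-4$. This is positive: $c\xi=\frac12q^2+2$ if $p=2$, and $c\xi>\frac12(p^2+q^2)$ if $p\ge3$. Moreover,
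\[
\frac{|\cQ f|^2}{Q(f)}=c-\frac{4c-32/N^2}{c\xi-4}<c.
\]
If $N\ge8$, then $c\le\frac5{16}$ and $\delta\ge\frac12$. If $N=6$, the quotient is $\frac5{36}$ and $\delta\ge\frac29$. So (e) holds.

\subsection{Orthogonal cases}\label{subsec:SO}
Let $\fg=\so(N)$, so that $V'=\ext^4U$, and put $\rho=(N-2)c$. We also treat here the non-trivial modules for the reducible Families XV and XVI, because the argument is the same. In all cases $U$, $\fg$ and $V_*$ are not spherical.

Call a module \emph{tensorial} if it descends to $\SO(N)$, and \emph{spinorial} otherwise. The non-trivial tensorial modules other than $U,\fg,V_*$ satisfy $\lambda\ge\frac{3(N-3)}{2(N-2)}$, with equality only for $\ext^3U$. The spin modules have $\lambda=s:=\frac{N(N-1)}{16(N-2)}$, and the other spinorial modules have $\lambda\ge s+\frac N{2(N-2)}$. We shall see that the spin modules are never spherical. So (a) and (b) give $\cQ_V>0$ in these situations:
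\begin{enumerate}
\renewcommand{\labelenumi}{(O\arabic{enumi})}
\item $V=V'$ and $N-6\ge2\rho$.
\item $V\ne U$ is tensorial and not in $\cS(\fg)$, and $\frac32(N-3)+(N-2)y>4\rho$.
\item $V$ is spinorial and $N^2-5N+16>32\rho$.
\item $V=U$ and $N-3+(N-2)u>4\rho$.
\end{enumerate}

The constituents of $V_*\otimes\cS(\fg)\subset U^{\otimes6}$ correspond to partitions $\alpha$ of $0$, $2$, $4$ or $6$. The partition $(1^6)$ does not occur, since $V_*$ consists of symmetric tensors. Freudenthal's formula gives $\lambda=\sum\alpha_i(\alpha_i+N-2i)/(2N-4)$, which is at least $2$ for all remaining partitions of $4$ and $6$ except $(1^4)$. Thus for $V_*$ we can take $\mu=\lambda^{V'}$, and even $\mu=2$ if $V'$ is not spherical. Condition (c) becomes
\[
\Phi:=2-4\rho+(N-2)\big(\mu(1-|f|^2)+y\big)>0.
\]

\case{All cases except Family VIII.}

Here $U$ is the isotropy representation of an irreducible symmetric pair $(\fl,\fh)$, and $\kil_\fh$ is proportional to $\kil_\fl|_\fh$ (see \cite{WZ}). We apply \eqref{eq:cb} to $(\fl,\fh)$ and to $(\fg,\fh)$, using $\kil_\fg=(N-2)\tr_U$. This gives
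\[
\rho=\frac{2\dim\fh}N,\qquad b=\frac{\rho-1}{N-2},\qquad \kappa=\frac\rho{N-1},\qquad u=\frac c2.
\]
The cases are the following. (For Family VI, the resulting value of $2E$ corrects a misprint in the arXiv version of \cite{LT}.)
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lccc}
&\fh&N&\rho\\\hline
\text{V, VII, IX, Nos.~4, 10, 14, 16, 18}&\text{simple, }U=\fh_\C&\dim\fh\ge8&2\\
\text{VI}&\spp(n),\ n\ge3&(n-1)(2n+1)&\frac{2n}{n-1}\\
\text{X}&\so(n),\ n\ge5&\frac12(n-1)(n+2)&\frac{2n}{n+2}\\
\text{Nos.~11, 12}&\so(9),\ \ff_4&16,\ 26&\frac92,\ 4\\
\text{Nos.~13, 15, 17}&\spp(4),\ \su(8),\ \so(16)&42,\ 70,\ 128&\frac{12}7,\ \frac95,\ \frac{15}8\\
\text{XV}&2\spp(n),\ n\ge2&4n^2&2+\frac1n\\
\text{XVI}&2\so(n),\ n\ge3&n^2&2-\frac2n
\end{array}
\]
So either $\rho\le2$ and $N\ge14$, or $\rho\le\frac83$ and $N\ge27$, or $(N,\rho)$ is one of
\[
(8,2),\quad(9,\tfrac43),\quad(10,2),\quad(14,3),\quad(16,\tfrac52),\quad(16,\tfrac92),\quad(26,4).
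\]
By Parthasarathy's lemma \cite[Lemma~2.2]{Pa}, $C_\fh$ is a positive scalar on the spin modules, so they are not spherical. The inequalities (O1)--(O4) hold with $y=0$, except in three cases.

\emph{The case $(16,\frac92)$.} Only (O4) fails. But $-\Id\in\Spin(9)\subset\SO(16)$, so $\cF_U=0$.

\emph{The case $(10,2)$.} Only (O4) fails, and it is an equality. So $Q\ge0$ on $\cF_U$, and a null vector $F$ lies in the $\ext^3U$-isotypic part of $U\otimes\cS(\fg)$. This part is a single copy of $\ext^3U$, inside $U\otimes\ext^4U$. Hence $F(v)$ is a multiple of the $4$-form $v\wedge\phi$, where $\phi$ is the Cartan $3$-form of $\fh=\so(5)$. Take linearly independent commuting $x,v\in\fh$. The contraction of $v\wedge\phi$ with the $2$-form $\ad x$ is a non-zero multiple of $v\wedge x$. Since $F(v)$ annihilates $\fh\subset\ext^2U$, we get $F=0$.

\emph{The case $(8,2)$.} Here $\fh=\su(3)$ is the fixed algebra of a triality automorphism. This automorphism takes every spinorial module to a tensorial one, and the two halves of $V'$ to $V_*$. So (O1) and (O3) are not needed. Condition (O2) holds with $y=b=\frac16$. Finally, $\fp_\C=10\oplus10^*$, and
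\[
\Sym^2\fp_\C=(1\oplus8\oplus27\oplus64)\oplus(27\oplus28)\oplus(27\oplus28^*)
\]
contains $U=8$ once. So Lemma~\ref{lem:3sym} applies to $\cF_U$, and $2\lambda^U-\frac23=\frac12>0$.

We turn to $V_*$. By Lemma~\ref{lem:norms}(ii), $|f|^2=(1-\frac\rho{N-1})(1-\frac{\rho N}{N^2-4})$, that is,
\[
(N-2)(1-|f|^2)=2\rho-\frac{\rho(3+\rho)N}{(N-1)(N+2)}.
\]
If $\fh$ is simple, $\cS(\fg)^H$ is spanned by $\Id$ and $\Pi$. These are multiples of the curvature operators of the sphere and of the symmetric space of $(\fl,\fh)$. By the Bianchi identity they are orthogonal to $\ext^4U$, so $V'$ is not spherical. With $\mu=2$ we get
\[
\Phi=2-\frac{2\rho(3+\rho)N}{(N-1)(N+2)}+(N-2)y,
\]
which is positive if $\rho(3+\rho)\le N$. For Families XV and XVI we take $\mu=\lambda^{V'}$, which lowers $\Phi$ by $4(1-|f|^2)$. Then $\Phi\ge2-\frac{2\rho(3+\rho)}N-\frac{8\rho}{N-2}$, and this is positive for XV with $n\ge3$ and for XVI with $n\ge4$. Six cases remain, and in five of them $\Phi>0$:
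\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccc}
(N,\rho)&V_*|_H&\Phi-(N-2)y&(N-2)y\\\hline
(8,2)&8\oplus27&-\frac27&1\\
(9,\frac43)&(3,3)\oplus(5,1)\oplus(1,5)\oplus(5,5)&-\frac{85}{231}&\frac23\\
(14,3)&14\oplus90&-\frac{11}{26}&\frac32\\
(16,\frac52)&(5,1)\oplus(1,5)\oplus(5,5)\oplus(10,10)&-\frac{52}{63}&1\\
(26,4)&26\oplus324&-\frac2{25}&2
\end{array}
\]
For $(16,\frac92)$ we have $V_*=9\oplus126$, with $y=\frac17$ and $y_1=\frac5{14}$. Here $|f|^2=\frac12$, $w=\frac1{15}$, $\delta=1$ and $\delta_1=\frac{17}{14}$, so (d) reads $\frac{14}{17}+\frac2{85}<1$.

\case{Family VIII:} $\fh=\spp(1)\oplus\spp(n)$, $N=4n$, $n\ge3$. (The space with $n=2$ is symmetric.)

Here $b_1=\frac2{n(N-2)}$, $b_2=\frac{n+1}{N-2}$ and $\rho=n+\frac2n$. The image of $H$ in $\SO(N)$ contains $-\Id$, so $\cF_U=0$. The spin representation restricts to $\bigoplus_{k=0}^n\Sym^k\C^2\otimes\ext_0^{n-k}\C^{2n}$ (see \cite{Wa}), which has no fixed vector. For $n\ge4$, (O1)--(O3) hold.

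For $n=3$, the same decomposition shows that $H$ also contains the kernel of $\Spin(12)\to\SO(12)$, hence the whole centre. We can then take $\mu=\lambda^{V'}=\frac85>4c$, and (b) holds for all contributing modules not in $\cS(\fg)$. The constituents of $\cS_0(\fp)$ on which $\spp(3)$ acts non-trivially have $C_\fh\ge\frac34b_2=\frac3{10}$. The only other one is $\Sym^4\C^2$, with $C_\fh=\frac15$. So $V'$ satisfies (a).

Now $V_*=\ext^2_0\C^{2n}\oplus(\spp(1)\otimes\spp(n))$, with $y=\frac n{N-2}$ and $y_1=b_1+b_2$. With $\mu=\lambda^{V'}$,
\[
|f|^2=\frac{3(n-1)^2(3n+2)}{2n(2n-1)(4n-1)},\qquad \Phi=5n-6-\frac8n-8(n-1)|f|^2.
\]
We have $|f|^2<\frac9{16}$, which gives $\Phi>0$ for $n\ge6$. For $n=4,5$ we have $|f|^2<\frac12$, which gives $\Phi>0$ again. For $n=3$, we have $|f|^2=\frac25$, $w=\frac2{11}$, $\delta=\frac{19}{30}$ and $\delta_1=\frac45$. So (d) reads $\frac45+\frac{20}{209}<1$.

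\subsection{Exceptional cases}\label{subsec:exc}
These are Nos.~19--32. We begin with the modules that do not occur in $\cS(\fg)$.

\case{Types $\fe_6,\fe_7,\fe_8$.}
If $V$ has trivial central character, then $\lambda^V\ge1$ and we can take $\mu=\lambda^{V_*}>4c$. Other central characters contribute only for Nos.~19, 21 and 23, where $c<\frac14$; in the other cases $H$ contains the centre. By Theorem~\ref{thm:LT} and Table~\ref{tab:sym}, $\lambda^V+\mu\ge\frac{13}{18}+\frac{25}{18}>2$ for them. So (b) holds.

\case{No.~32:} $\fg=\fg_2$, $\fh=\su(2)$.
The module $7$ is $H$-irreducible, and $\fg=3\oplus11$. Hence $7\otimes\fg=7\oplus27\oplus64$ and $\ext^2\fg=14\oplus77$ have no fixed vectors. So we can take $\mu=\frac52$, and (b) holds.

\case{Nos.~30 and 31:} $\fg=\ff_4$.
We can take $\mu=\frac43\ge4c$, so (b) holds except for $V=26$.

In No.~30, $\fh=2\su(3)$ is the fixed algebra of an automorphism of order $3$. We have $b_1=\frac13$, $b_2=\frac16$, $\fp_\C=(3,6^*)\oplus(3^*,6)$ and $V=(3,3)\oplus(3^*,3^*)\oplus(1,8)$. The module $\Sym^2\fp_\C$ is the sum of $(1\oplus8,1\oplus8\oplus27)$, of $(6,\Sym^26^*)\oplus(3^*,\ext^26^*)$, and of the dual of the latter. Thus $\cS_0(\fp)$ contains $(1,8)$ once, with $C_\fh=\frac16$. All its other constituents have $C_\fh\ge\frac13$, so $(3,3)$ is not among them. Lemma~\ref{lem:3sym} gives $\cQ_V>0$.

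In No.~31, $\fh=\su(2)\oplus\fg_2$, $b_1=\frac1{36}$, $b_2=\frac49$ and $\fp=(5,7)$. We have $V=(5,1)\oplus(3,7)$, where $C_\fh=\frac1{12}$ and $\frac14$ respectively. So $\ext^2V=52\oplus273$ has no fixed vector, and we can take $\mu=\frac{13}9$. The module $V''$ does not occur in $V\otimes V_*$, as one sees by pairing weights with the highest root. Hence the spherical constituents of $V\otimes V''$ have $\lambda\ge\frac{16}9$. If $F''$ is the component of $F$ with values in $V''$, then \eqref{eq:Q2} gives
\[
Q(F)\ge-\tfrac19|F|^2+\inner{C_\fh F}F+\tfrac13|F''|^2.
\]
The right side splits along the two summands of $V$, and it is positive on $(3,7)$. The module $(5,1)$ occurs twice in $\cS(\fg)$, once in $\cS(\fh)$ and once in $\cS(\fp)$. On the first copy $\Omega_\fh=-\frac1{72}=\frac14\omega+\frac34\omega''$. So $V_*$ and $V''$ contain one copy each, and $|F''|^2=\frac14|F|^2$ for $F$ supported on $(5,1)$. Since $-\frac19+\frac1{12}+\frac1{12}>0$, we get $\cQ_V>0$.

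\case{The module $V_*$.}
Condition (a) holds for Nos.~19, 21, 23, 25 and 29, where $c=\frac19,\frac7{36},\frac4{63},\frac5{18},\frac4{15}$. For the other cases, Lemma~\ref{lem:norms}(i) gives the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccccccccc}
\text{No.}&\fg&\fh&m&c&|f|^2<&\mu&y&\delta\\\hline
20&\fe_6&3\su(3)&54&\frac13&0.485&\frac32&\frac19&\frac79\\
22&\fe_6&\su(3)\oplus\fg_2&56&\frac7{24}&0.519&\frac32&0&\frac56\\
24&\fe_7&\su(6)\oplus\su(3)&90&\frac13&0.461&\frac{14}9&0&\frac79\\
26&\fe_7&\su(2)\oplus\ff_4&78&\frac{10}{27}&0.342&\frac{14}9&0&\frac{17}{27}\\
27&\fe_8&\su(9)&168&\frac13&0.461&\frac85&0&\frac{13}{15}\\
28&\fe_8&\fe_6\oplus\su(3)&162&\frac13&0.427&\frac85&0&\frac{13}{15}\\
30&\ff_4&2\su(3)&36&\frac13&0.486&\frac43&\frac16&\frac{11}{18}\\
31&\ff_4&\su(2)\oplus\fg_2&35&\frac{11}{36}&0.454&\frac{13}9&0&\frac23\\
32&\fg_2&\su(2)&11&\frac{15}{56}&0.639&\frac52&\frac1{56}&\frac{271}{168}
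\end{array}
\]
In Nos.~20 and 32, $y$ is the least value of $C_\fh$ on non-trivial modules of $\SU(3)^3$ and $\SO(3)$, where $b=\frac14$ and $b=\frac1{56}$. Condition (c) holds in every row except No.~30. There we let $V_0$ be the $(1,8)$-isotypic part of $V_*$. As $(1,8)$ occurs twice in $\cS(\fg)$, we can take $w=\frac{16}{324}$, $y_1=\frac13$ and $\delta_1=\frac79$. The left side of (d) is then less than $\frac67+\frac{16}{693}<1$.

This finishes the proof of Theorem~\ref{thm:irred}.

\section{Isotropy reducible spaces}\label{sec:red}

We use the following results from the main theorem of \cite{LL}, which includes earlier cases from \cite{La,LW}:
\begin{itemize}
\item The spaces not listed in the first two items of Theorem~\ref{thm:red} are $G$-unstable.
\item The spaces $\SO(2n)/T^n$, $n\ge4$, and No.~38, which is $\mathrm E_6/\SU(2)\SO(6)$, are neutrally $G$-stable.
\item Family XVI and Nos.~40--42, 44--49, 52--55 are $G$-stable.
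\end{itemize}
So Theorem~\ref{thm:red} reduces to two claims. The first is that $\cQ_V>0$ for all non-trivial $V$, for the spaces in its first two items. The second is that Family XV and Nos.~37, 50 and 51 are $G$-stable.

\subsection{Non-invariant tensors}
Families XV and XVI were treated in Subsection~\ref{subsec:SO}.

\case{Family XVIIa:} $\SO(2n)/T^n$, $n\ge4$.
Here $c=\frac1{2n-2}$, and $H$ contains the centre. The non-trivial modules with trivial central character other than $\fg$ satisfy $\lambda^V\ge\lambda^{V_*}=1+2c$, so (a) holds. For $V=\fg$, (b) holds with $\mu=1$, because $c<\frac14$.

\case{Nos.~37, 38, 40--42 and 44--55.}
Here $\fg$ is $\fe_6$, $\fe_7$ or $\fe_8$. By the tables in \cite[\S5]{LT}, $c\le\frac14$, with equality only for No.~38. So $V_*$ satisfies (a). If $V$ has non-trivial central character, then $\lambda^V+\mu>2$ as in Subsection~\ref{subsec:exc}. For the other $V$ not in $\cS(\fg)$ we have $\lambda^V\ge1$ and $\mu=1$, which gives (b) if $c<\frac14$. In No.~38, $\fh$ is semisimple, so $\fg$ is not spherical and we can take $\mu=\frac32$.

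\subsection{Invariant tensors}
For $F\in\cS_0(\fp)^H$, formula \eqref{eq:Q2} reads
\[
Q(F)=\inner{C_\fg F}F-(1+4c)|F|^2,
\]
and $F$ is orthogonal to $\Id_\fg$.

\case{Family XV.}
Since $V_*$ is not spherical, $C_\fg\ge\lambda^{V'}$ on the components of $F$. So $(N-2)Q(F)\ge(4n^2-14-\frac4n)|F|^2$. If $F\ne0$ and $Q(F)\le0$, it follows that $n=2$ and $\Omega F=\omega'F$.

In that case $\fp=\fp_1\oplus\fp_2=(10,5)\oplus(5,10)$, and we may take $F=\Id_{\fp_1}-\Id_{\fp_2}$. Let $\Pi_1$ be the projection onto the first ideal of $\fh$. By \eqref{eq:R}, $R\Pi_1$ is the Casimir operator of that ideal, which is $b$ on $\fp_1$ and $\frac23b$ on $\fp_2$. Thus $\inner{\Omega F}{\Pi_1}=\inner F{R\Pi_1}\ne0$, whereas $\inner F{\Pi_1}=0$. This is a contradiction.

\case{Nos.~37, 50 and 51.}
Here $c=\frac18,\frac3{20},\frac3{20}$, so $\lambda^{V_*}=1+4c$. Hence $Q(F)\ge0$, with equality only if $F\in V_*$. We show that this forces $F=0$.

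In No.~37, $\fh=3\so(3)\subset\fk=3\su(3)\subset\fe_6$. The module $27$ is a sum of three irreducible $\fk$-modules, which stay irreducible and inequivalent under $\fh$. Since $V_*\subset\End(27)$, every $H$-fixed $F\in V_*$ is $\fk$-invariant. So $F$ is a scalar on each ideal of $\fk$ and on $\fk^\perp$. It vanishes on $\fh$, hence on $\fk$, and it is traceless. Thus $F=0$.

In Nos.~50 and 51, $\fh=\so(9)\subset\fe_8$, and $V_*$ is not spherical. For No.~50, $\fh\subset\su(9)$, and under $\su(9)$
\[
3875=80\oplus240\oplus240^*\oplus1050\oplus1050^*\oplus1215.
\]
An irreducible $\SU(9)$-module has an $\SO(9)$-fixed vector only if its highest weight is twice a weight, and none of these is. For No.~51, $\fh\subset\so(16)$ is the embedding of No.~11, and under $\so(16)$
\[
3875=\Sym^2_0U\oplus\ext^4U\oplus1920,
\]
where $1920\subset U\otimes\Sigma$ for a half-spin module $\Sigma$. We saw in Subsection~\ref{subsec:SO} that the first two summands have no fixed vector. Neither has the third, because $C_\fh$ acts by different scalars on $U$ and $\Sigma$.

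This finishes the proof of Theorem~\ref{thm:red}.

\section{Non-simple groups}\label{sec:nonsimple}

\begin{proof}[Proof of Theorem~\ref{thm:nonsimple}]
Write $\fg=\fg_1\oplus\fg_2$ as a sum of non-zero ideals with $\fg_1$ simple, and let $I_1,I_2$ be the projections. Neither ideal lies in $\fh$, so $\tr(I_j)_\fp>0$. Choose $S=t_1I_1+t_2I_2$ with $t_1>0>t_2$ and $\tr S_\fp=0$. The invariant tensor $S_\fp$ is divergence-free, because $\sum[A_i,S_\fp]X_i=P\sum[X_i,S_\fp X_i]=0$. So it is a TT-tensor.

We apply Lemma~\ref{lem:test} to the trivial module $\R S$. Here $C_\fh S=0$ and $B\le\Id$, so
\[
Q(S_\fp)=-|S_\fp|^2-2\inner{(1-\Omega_\fh)S_\fh}{S_\fh}\le-|S_\fp|^2.
\]
If $S_\fp\ne0$, the metric is $G$-unstable and $\lambda_L\le2E-\frac12$.

Suppose that $S_\fp=0$. Then $t_1|I_1Y|^2+t_2|I_2Y|^2=0$ for all $Y\in\fp$, so $\fp\cap\fg_j=0$ for $j=1,2$. It follows that $[\fh\cap\fg_j,\fp]\subset\fp\cap\fg_j=0$. The isotropy representation of $\fh$ is faithful, so $\fh\cap\fg_j=0$. Thus both $\fh$ and $\fp$ project injectively to each $\fg_j$. Since $\dim\fh+\dim\fp=\dim\fg_1+\dim\fg_2$, the four dimensions are equal. Therefore $\fh$ is the graph of an isomorphism $\fg_1\to\fg_2$, which is the excluded case.
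\end{proof}

\end{document}
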